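\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hb}{\mathcal{H}_b}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Ionization of Hydrogen by an Arbitrary Electric Pulse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known lower bounds for the ionization of hydrogen by an electric
pulse concern strong pulses. They leave open whether a suitably shaped
pulse can cause no ionization at all. We prove that this never happens
for a nonzero pulse which decays faster than exponentially in time,
whatever its strength, shape and polarization, and whatever the initial
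superposition of bound states. The electron is even ejected above any
prescribed energy with positive probability. In particular, no nonzero
dipole control transfers the atom exactly between bound states in finite
time.
\end{abstract}

\section{Introduction}

In the dipole approximation, a hydrogen atom in an electric field
$E(t)\in\R^3$ obeys
\begin{equation}\label{eq}
i\partial_tu=H_0u+E(t)\cdot x\,u\quad\hbox{in }\R^3\times\R,
\qquad H_0=-\Delta-\frac{2}{|x|}.
\end{equation}
The operator $H_0$ has eigenvalues $-1/n^2$, $n\geq1$, and continuous
spectrum $[0,\infty)$. Other nuclear charges reduce to this one by
scaling. The field is called a pulse if it dies out as $t\to\pm\infty$.
The study of atomic stabilization in laser fields and the control theory
of (\ref{eq}) both lead to the following question:

\medskip
\emph{Can a nonzero pulse have ionization probability exactly zero? That
is, can it take some bound state into a superposition of bound states?}
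\medskip

For confining potentials exact transfers do exist. If $H_0$ is replaced
by $-\Delta+|x|^2$, a pulse with $\int e^{2it}E(t)dt=0$ returns every
eigenstate to itself up to a phase. Beauchard and Coron \cite{BC} showed
that the eigenstates of an infinite square well can be joined exactly by
accelerating the well. For a class of decaying potentials, Mirrahimi
\cite{Mi} obtained approximate control of bound states. So the question
is whether the loss to the continuum can be cancelled exactly.

We consider measurable pulses such that
\begin{equation}\label{pulse}
\int_\R e^{K|t|}|E(t)|dt<\infty\qquad\hbox{for all }K>0.
\end{equation}
This covers all integrable pulses of finite duration and the usual pulses
with a Gaussian envelope. Let $\Hb$ be the closed span of the
eigenfunctions of $H_0$ in $L^2(\R^3)$, and let $\|\cdot\|$ be the $L^2$
norm. We say that $f$ has \emph{bounded energy} if
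$f=\mathbf{1}_{(-\infty,\lambda]}(H_0)f$ for some $\lambda$. Every
element of $\Hb$ has bounded energy.

The closest earlier work is that of Fring, Kostrykin and Schrader. In
\cite{FKS1} they proved a lower bound for the ionization probability when
the energy corresponding to the momentum transfer $\int E\,dt$ exceeds
the binding energy, and in \cite{FKS2} they studied the limit of infinite
amplitude. Fr\"ohlich, Pizzo and Schlein \cite{FPS} gave quantitative
results for short intense pulses. These results do not decide the
question for a given pulse of moderate strength or with $\int E\,dt=0$.
For forcings of arbitrary size, Costin, Huang and Qiu \cite{CHQ} computed
the survival probability of a one-dimensional delta well with a damped
modulation. For time-periodic forcings, complete ionization was proved by
Costin, Lebowitz and Stucchio \cite{CLS} for a delta well in a dipole
field, and by Costin, Lebowitz and Tanveer \cite{CLT} for hydrogen with a
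class of compactly supported radial forcings.

We answer the question negatively, by means of the following uniqueness
theorem.

\begin{Theorem}\label{main}
Let $E$ satisfy (\ref{pulse}), and let $u$ be a solution of (\ref{eq})
such that
\begin{equation}\label{asym}
\lim_{t\to\pm\infty}\|u(t)-e^{-itH_0}u_\pm\|=0.
\end{equation}
If $u_-$ and $u_+$ have bounded energy and are not both orthogonal to
$\Hb$, then $E=0$ almost everywhere.
\end{Theorem}

Given $u_-\in\Hb$ with $\|u_-\|=1$, there is a unique solution satisfying
(\ref{asym}) at $-\infty$, and $e^{itH_0}u(t)$ has a weak limit $u_+$ at
$+\infty$ (see the appendix). The probability that the final energy
exceeds $\lambda$ is
$$P(\lambda)=1-\|\mathbf{1}_{(-\infty,\lambda]}(H_0)u_+\|^2,$$
and $P(0)$ is the ionization probability. If $P(\lambda)=0$, then $u_+$
has norm one and bounded energy, so the weak limit is strong and Theorem
\ref{main} applies.

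\begin{Corollary}
For every nonzero pulse satisfying (\ref{pulse}) and every normalized
$u_-\in\Hb$, we have $P(\lambda)>0$ for all $\lambda\geq0$. In
particular, if $0\neq E\in L^1(0,\tau)$ and $0\neq u(0)\in\Hb$, then
$u(\tau)\notin\Hb$.
\end{Corollary}

For the proof we compute the wave function far from the nucleus twice,
once from the past and once from the future. We then continue the
difference analytically to the second sheet of $|x|$, where bound states
grow exponentially, and bound it there from above and from below.

We work in the Kramers--Henneberger frame \cite{He}. Put
\begin{equation}\label{KH}
\begin{gathered}
a(t)=2\int_{-\infty}^t(t-s)E(s)ds,\qquad
\gamma(t)=\frac14\int_{-\infty}^t|\dot a|^2ds,\\
u(x,t)=e^{-i\dot a(t)\cdot x/2-i\gamma(t)}\phi(x+a(t),t).
\end{gathered}
\end{equation}
Then (\ref{eq}) becomes
\begin{equation}\label{eqphi}
i\partial_t\phi=-\Delta\phi-\frac{2}{|x-a(t)|}\phi,
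\end{equation}
and by a solution we always mean one given by the unitary propagator of
(\ref{eqphi}). A function on a half line $\pm t\geq0$ will be called
\emph{negligible} if it is $O(e^{-K|t|})$ for every $K$. The $C^1$ path
$a$ has the asymptotes
$$a_\pm(t)=b_\pm+tv_\pm,\qquad b_-=v_-=0,\quad
v_+=2\int_\R E\,dt,\quad b_+=-2\int_\R tE\,dt,$$
and $c_\pm=a-a_\pm$ and $\dot c_\pm$ are negligible on $\pm t\geq0$. We
denote the corresponding Galilean transformations by
$$\G_\pm F(x,t)=e^{iv_\pm\cdot x/2-i|v_\pm|^2t/4}F(x-a_\pm(t),t),$$
and set $\phi_\pm=\G_\pm(e^{-itH_0}u_\pm)$. By the appendix, after
multiplying $u_\pm$ by constants of modulus one,
\begin{equation}\label{rate}
\|\phi(t)-\phi_\pm(t)\|\quad\hbox{is negligible on }\pm t\geq0.
\end{equation}

Next we describe the two sheets. On $\C^3$, $x\cdot y$ is the bilinear
product and $|x|$ is the Hermitian norm. For large $R$, $\omega\in S^2$
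and $\zeta\in\C$ with $R/2\leq|\zeta|\leq2R$, let
$$\B(\delta)=\{x\in\C^3:\ |x-\zeta\omega|<\delta R\}.$$
On $\B(1/20)$ we have $|\zeta^{-2}x\cdot x-1|<1/4$. Hence $x\cdot x$ has
a unique holomorphic square root $r(x)$ there with
$r(\zeta\omega)=\zeta$, and $R/3\leq|r|\leq3R$, $|\nabla r|\leq2$. At
real points, $r=|x|$ if $\zeta>0$ (the first sheet) and $r=-|x|$ if
$\zeta<0$ (the second sheet).

Let
$$T=\eps R,\qquad N=\lfloor R\rfloor,$$
where $\eps\in(0,1)$ is so small, and $R$ so large, that
$|a(t)|,|a_\pm(t)|\leq R/40$ for $|t|\leq T$. For such $t$ the operators
$$H(t)=-\Delta-\frac{2}{r(x-a(t))},\qquad L=\partial_t+iH(t)$$
act on holomorphic functions in $\B(1/40)$. We define the truncated
Picard series by
$$S_0=I,\quad S_j(t,s)=-i\int_s^tH(\tau)S_{j-1}(\tau,s)d\tau,\quad
S(t,s)=\sum_{j=0}^NS_j(t,s).$$
By Proposition \ref{cont} below, $\phi_\pm(t)$ extends holomorphically to
$\B(1/40)$ when $|x|$ is replaced by $r(x)$. The difference to be
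estimated is
\begin{equation}\label{h}
h=S(0,T)\phi_+(T)-S(0,-T)\phi_-(-T).
\end{equation}
We write $h(\zeta\omega,\zeta)$ for its value at the center of the ball.
Since $S$ is a differential operator, this is a holomorphic function of
$\zeta$. Finally, let $m$ be the least integer such that $u_-$ or $u_+$
has a nonzero component in the eigenspace of $-1/m^2$.

\begin{Proposition}[Upper Bound]\label{upper}
Under the hypotheses of Theorem \ref{main}, for every sufficiently small
$\eps$ and all $R\geq R_0(\eps)$,
$$\sup_{\omega\in S^2}|h(R\omega,-R)|\leq1.$$
\end{Proposition}

\begin{Proposition}[Lower Bound]\label{lower}
If in addition $E\neq0$, then for every sufficiently small $\eps$ there
is an integer $k$ such that
$$\limsup_{R\to\infty}\ R^ke^{-R/m}\sup_{\omega\in S^2}|h(R\omega,-R)|>0.$$
\end{Proposition}

The two bounds are incompatible, and Theorem \ref{main} follows.

\begin{Remark}
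The theorem is qualitative and gives no explicit lower bound for
$P(\lambda)$. It does not cover pulses with slower decay than
(\ref{pulse}), or atoms with several electrons.
\end{Remark}

Both bounds rest on two analytic estimates. The first continues states of
bounded energy, and shows that the lowest level dominates on the second
sheet.

\begin{Proposition}\label{cont}
Let $\psi$ have bounded energy. There is a function $\Psi(x,r,t)$, entire
in $(x,r)\in\C^3\times\C$ and $C^1$ in $t\in\R$, such that
$(e^{-itH_0}\psi)(x)=\Psi(x,|x|,t)$ for real $x$ and
\begin{equation}\label{cont1}
|\Psi(x,r,t)|\leq Ce^{C(|x|+|r|)}.
\end{equation}
For each branch $r(x)$, the function $\Psi(x,r(x),t)$ is annihilated by
$i\partial_t+\Delta+2/r(x)$. If $\psi$ is orthogonal to the eigenspaces
of $-1/n^2$ for all $n\leq m$, then for every $\mu>1/(m+1)$,
\begin{equation}\label{cont2}
|\Psi(x,-|x|,t)|\leq C_\mu e^{\mu|x|},\qquad x\in\R^3,\ t\in\R.
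\end{equation}
\end{Proposition}

The second says that $S$ is a very accurate propagator for times up to
$T$.

\begin{Proposition}\label{picard}
For $|t|,|s|\leq T$ we have
\begin{equation}\label{Sid}
LS(t,s)=iH(t)S_N(t,s),\qquad
\partial_sS(t,s)=i\big(S(t,s)-S_N(t,s)\big)H(s).
\end{equation}
Let $0<\theta\leq10^{-3}$, let $f$ and $w$ be holomorphic in $\B(1/40)$
with $|\nabla w|+|\Delta w|\leq B$, and for $x\in\B(1/50)$ put
$$[f](x)=|e^{w(x)}|\sup_{|y-x|\leq\theta R}|e^{-w(y)}f(y)|.$$
There is $A=A(\theta,B)$ such that, if $R\geq11$ and $|t-s|\leq T$, then
in $\B(1/50)$
\begin{gather}
|S(t,s)f|\leq e^{A|t-s|}[f],\label{S1}\\
|H(t)S_N(t,s)f|+|S_N(t,s)H(s)f|\leq2A(3A\eps)^N[f].\label{S2}
\end{gather}
\end{Proposition}

Some ingredients have precedents. Playing an upper bound at spatial
infinity against a lower bound is the usual route to uniqueness from two
times, as in Escauriaza, Kenig, Ponce and Vega \cite{EKPV}. Complex
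continuation of the exterior solution is used, in the time variable, in
\cite{CLS}. Truncating a series at an order proportional to the large
parameter is standard in analytic microlocal analysis \cite{Sj}.

Section 2 derives the two bounds from Propositions \ref{cont} and
\ref{picard}, and Section 3 proves these propositions. The appendix
contains the facts on asymptotic states used above.

\section{Proof of the Upper and Lower Bounds}

Throughout this section, constants $C$ may depend on $E$ and $u_\pm$, but
not on $R$, $\eps$, $\zeta$, $\omega$, $t$, or the parameters $\Lambda$
and $\theta$ below. The number $R$ is always chosen last. By
(\ref{cont1}),
\begin{equation}\label{rough}
|\phi_\pm(t)|\leq e^{CR}\quad\hbox{in }\B(1/40),\qquad|t|\leq T.
\end{equation}

\subsection{Upper Bound}

\emph{Proof of Proposition \ref{upper}.} Here Proposition \ref{picard} is
used with $w=0$ and $\theta=10^{-3}$.

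\medskip
\textbf{Step 1.} Two approximate solutions.

For $0\leq\pm t\leq T$ let $f_\pm(t)=S(t,\pm T)\phi_\pm(\pm T)$, so that
$h=f_+(0)-f_-(0)$. By (\ref{Sid})--(\ref{S2}) and (\ref{rough}),
\begin{equation}\label{fpm}
|f_\pm|+|h|\leq e^{CR},\qquad|Lf_\pm|\leq(C\eps)^Ne^{CR}
\qquad\hbox{in }\B(1/50).
\end{equation}
This holds for all admissible complex $\zeta$.

\medskip
\textbf{Step 2.} A localized test function.

Now let $\zeta\in[R/2,2R]$ be real and $x_0=\zeta\omega$. For
$\Lambda\geq1$ and $|t|\leq T$ define
$$g_0(x)=h(x)\exp\Big(-\frac\Lambda R(x-x_0)\cdot(x-x_0)\Big),
\qquad g(t)=S(t,0)g_0.$$
Put $\ell=R/200$. Choose a real $\chi\in C_0^\infty(\R^3)$ with
$0\leq\chi\leq1$, equal to $1$ for $|x-x_0|\leq\ell$, supported in
$|x-x_0|\leq2\ell$, and with $|\nabla\chi|+|\Delta\chi|\leq C$. Since
$|g_0|\leq e^{(C+\Lambda)R}$ in $\B(1/50)$, we have on the support of
$\chi$
$$|g|\leq e^{(C+\Lambda)R},\qquad|Lg|\leq(C\eps)^Ne^{(C+\Lambda)R}.$$
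If $x\in\mathrm{supp}\,\nabla\chi$ and $y\in\C^3$ satisfies
$|y-x|\leq\theta R+1\leq\ell/4$, then
$$\mathrm{Re}\,(y-x_0)\cdot(y-x_0)\geq(3\ell/4)^2-(\ell/4)^2=\ell^2/2.$$
So (\ref{S1}) and Cauchy's estimate give
$|g|+|\nabla g|\leq e^{(C-c_0\Lambda)R}$ on $\mathrm{supp}\,\nabla\chi$,
with $c_0=1/80000$. As
$L(\chi g)=\chi Lg-2i\nabla\chi\cdot\nabla g-ig\Delta\chi$, we obtain
\begin{equation}\label{gest}
\|\chi g\|\leq e^{(C+\Lambda)R},\qquad
\|L(\chi g)\|\leq e^{CR}\big((C\eps)^Ne^{\Lambda R}+e^{-c_0\Lambda R}\big).
\end{equation}

\medskip
\textbf{Step 3.} Smallness on the first sheet.

Let $I_\pm(t)=\langle\phi(t)-f_\pm(t),\chi g(t)\rangle$, with the inner
product of $L^2(\R^3)$. Near the support of $\chi$ the potential in
$H(t)$ is the real, nonsingular potential of (\ref{eqphi}), so $L\phi=0$
there and
$$I_\pm'=-\langle Lf_\pm,\chi g\rangle+\langle\phi-f_\pm,L(\chi g)\rangle.$$
The norm $\|\phi(t)\|$ is constant. Hence (\ref{fpm}) and (\ref{gest})
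give
$$|I_\pm'|\leq e^{CR}\big((C\eps)^Ne^{\Lambda R}+e^{-c_0\Lambda R}\big).$$
Since $f_\pm(\pm T)=\phi_\pm(\pm T)$, (\ref{rate}) shows that
$|I_\pm(\pm T)|\leq C_{K'}e^{(C+\Lambda-K'\eps)R}$ for every $K'$. Also,
$$I_-(0)-I_+(0)=\int_{\R^3}\chi|h|^2e^{-\Lambda|x-x_0|^2/R}dx.$$
Given $K_1$, we choose first $\Lambda$ large, then $\eps$ small, then
$K'$ large. For all large $R$ we get
$$\int_{|x-x_0|\leq1}|h|^2dx\leq e^{-K_1R}.$$
On this real unit ball $|h|+|\nabla h|\leq e^{CR}$, by (\ref{fpm}). Thus
$|h|\geq|h(x_0)|/2$ on the ball of radius $\frac12|h(x_0)|e^{-CR}$ about
$x_0$, and so $|h(x_0)|^5\leq e^{(C-K_1)R}$. Therefore, for every $K$,
every $\eps\leq\eps_0(K)$ and all large $R$,
\begin{equation}\label{first}
|h(\zeta\omega,\zeta)|\leq e^{-KR},\qquad\zeta\in[R/2,2R],\ \omega\in S^2.
\end{equation}

\medskip
\textbf{Step 4.} Passage to the second sheet.

Fix $\omega$. The function $z\mapsto h(Rz\omega,Rz)$ is holomorphic in
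the annulus $1/2<|z|<2$. It is bounded by $e^{CR}$ there, and by
$e^{-KR}$ on the segment $(1/2,2)$. We apply the two-constants theorem in
the annulus slit along this segment. With an absolute constant
$\vartheta>0$, it gives
$$|h(-R\omega,-R)|\leq e^{(C-\vartheta K)R}.$$
Since $C$ does not depend on $\eps$, we may take $K=C/\vartheta$.
Replacing $\omega$ by $-\omega$ finishes the proof. \hfill$\Box$

\subsection{Lower Bound}

\emph{Proof of Proposition \ref{lower}.} We work on the second sheet, in
the balls centered at $x_0=R\omega$ with $r(x_0)=-R$. Put
$$\rho(x)=-r(x),\qquad\kappa=1/m,$$
so that $\rho=|x|$ at real points. By a polynomial on $S^2$ we mean a
finite sum of spherical harmonics, and its degree is the highest degree
that occurs.

\medskip
\textbf{Step 1.} Expansion of the lowest level.

We fix a sign, and omit it from $c$, $Y_j$, $M_j$ and $F_k$ until the end
of Step 2. Write $u_\pm=u_\pm^m+u_\pm'$, where $u_\pm^m$ is the component
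in the eigenspace of $-\kappa^2$, and accordingly
$\phi_\pm=\phi_\pm^m+\phi_\pm'$. The eigenfunction has the form
$$u_\pm^m=e^{-\kappa r}\sum_{l<m}q_l(r)P_l(x),$$
where $P_l$ is a homogeneous harmonic polynomial of degree $l$, possibly
zero, and $q_l$ is a polynomial of exact degree $m-1-l$. On the second
sheet this reads
$$u_\pm^m=e^{\kappa\rho}\sum_{j=0}^{m-1}\rho^{m-1-j}Y_j^0(x/\rho).$$
If $u_\pm^m\neq0$, then $Y_0^0\neq0$ and $\deg Y_j^0\leq\deg Y_0^0$ for
all $j$. We set $Y_j^0=0$ for $j\geq m$.

The transformation $\G_\pm$ carries the equation
\begin{equation}\label{rest}
i\partial_tF+\Delta F-\frac{2}{\rho(x-c(t))}F=0
\end{equation}
into $Lf=0$. We look for approximate solutions
$$F_k(x,t)=e^{\kappa\rho+i\kappa^2t}\sum_{j=0}^k\rho^{m-1-j}Y_j(x/\rho,t),
\qquad k\geq m.$$
Recall the multipole expansion
\begin{equation}\label{multi}
\frac1{\rho(x-c(t))}=\frac1\rho+\sum_{j\geq1}\frac{M_j(x/\rho,t)}{\rho^{j+1}},
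\end{equation}
in which $M_j(\cdot,t)$ is a spherical harmonic of degree $j$ with
$|M_j|\leq|c(t)|^j$ on $S^2$. Recall also that
$$\Delta(e^{\kappa\rho}\rho^pY)=e^{\kappa\rho}\rho^p
\Big(\kappa^2+\frac{2\kappa(p+1)}\rho+\frac{p(p+1)+\Delta_{S^2}}{\rho^2}\Big)Y.$$
The coefficient of $\rho^{m-1-j}$ in (\ref{rest}) therefore vanishes if
and only if
\begin{equation}\label{rec}
\begin{split}
i\partial_tY_j={}&\frac{2(j-1)}mY_{j-1}
-\big(\Delta_{S^2}+(m-j+1)(m-j+2)\big)Y_{j-2}\\
&+2\sum_{p=1}^{j-1}M_pY_{j-1-p},
\end{split}
\end{equation}
where $Y_{-1}=Y_{-2}=0$. The $Y_j^0$ solve (\ref{rec}) with all $M_p$
replaced by zero. Integrating successively from $t=\pm\infty$, we obtain
polynomials $Y_j(\cdot,t)$, $\pm t\geq0$, which solve (\ref{rec}) and for
which $Y_j-Y_j^0$ is negligible. In particular $Y_0=Y_0^0$ and
$Y_1=Y_1^0$.

Below, $\nu(t)$ denotes a negligible function which may depend on $k$ but
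not on $R$. Insert $F_k$ in the left side of (\ref{rest}). The powers
$\rho^{m-1-j}$ with $j\leq k$ cancel. Since $e^{i\kappa^2t}u_\pm^m$ is an
exact solution when $c=0$, each remaining term contains a factor
$Y_j-Y_j^0$ or is $O(|c(t)|)$. So the result is bounded by
$\nu(t)R^{m-2-k}|e^{\kappa\rho}|$. We now apply $\G_\pm$ and use
$|\rho(x-a_\pm(t))-\rho(x)|\leq C(1+|t|)$. In $\B(1/40)$, for
$0\leq\pm t\leq T$, this yields
\begin{equation}\label{res}
|L\G_\pm F_k|\leq\nu(t)R^{m-2-k}|e^{w}|,\qquad
|\G_\pm F_k-\phi_\pm^m|\leq\nu(t)e^{CR},
\end{equation}
where $w=iv_\pm\cdot x/2+\kappa\rho(x)$. This $w$ satisfies
$|\nabla w|+|\Delta w|\leq C$.

\medskip
\textbf{Step 2.} Expansion of $h$.

Fix $1/(m+1)<\mu<\mu'<\kappa$. By Proposition \ref{cont}, the function
$e^{-\mu\rho}\phi_\pm'(t)$ is bounded by $e^{CR}$ in $\B(1/40)$, and by
$Ce^{C|t|}$ at the real points of this ball. Let $x+iy\in\B(2\theta)$,
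with $x,y$ real and $y\neq0$. Apply the two-constants theorem on the half
disc $\{x+zy/|y|:\ |z|<R/50,\ \mathrm{Im}\,z>0\}$. The circular arc has
harmonic measure at most $C\theta$ at $z=i|y|$, so
$$|\phi_\pm'(t)|\leq Ce^{C|t|+(\mu+C\theta)R}\quad\hbox{in }\B(2\theta).$$
We fix $\theta\leq10^{-3}$ with $\mu+C\theta\leq\mu'$. This fixes $A$ in
Proposition \ref{picard}, independently of $\eps$ and $k$. The function
$\phi_\pm'$ solves the equation with $a_\pm$ in place of $a$, and the two
potentials differ by at most $C|c(t)|$. Hence
\begin{equation}\label{sub}
|\phi_\pm'(0)|\leq Ce^{\mu'R},\qquad
|L\phi_\pm'|\leq\nu(t)e^{\mu'R}\quad\hbox{in }\B(2\theta).
\end{equation}

Let $f=\G_\pm F_k+\phi_\pm'$. By (\ref{Sid}),
$$S(0,\pm T)f(\pm T)=f(0)+\int_0^{\pm T}S(0,t)Lf\,dt
-i\int_0^{\pm T}S_N(0,t)H(t)f\,dt.$$
We evaluate this identity at $x_0$. In the first integral we use
(\ref{S1}), with the weight $w$ for $L\G_\pm F_k$ and with the weight $0$
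for $L\phi_\pm'$. Since $e^{A|t|}\nu(t)$ is integrable, (\ref{res}) and
(\ref{sub}) show that this integral is $O(e^{\kappa R}R^{m-2-k})$. By
(\ref{S2}), the second integral is $O((3A\eps)^Ne^{CR})$. This is bounded
once $\eps$ is below a threshold independent of $k$. By (\ref{res}),
replacing $f(\pm T)$ with $\phi_\pm(\pm T)$ changes the left side by at
most $\nu(\pm\eps R)e^{(A+C)R}$, which tends to zero. Subtracting the
identities for the two signs, we obtain for every $k\geq m$
\begin{equation}\label{hexp}
h(R\omega,-R)=\G_+F_k^+(R\omega,0)-F_k^-(R\omega,0)
+O(e^{\kappa R}R^{m-2-k}).
\end{equation}

Suppose now that the conclusion of the proposition fails, so that
\begin{equation}\label{fail}
h(R\omega,-R)=o(R^{-k}e^{\kappa R})\qquad\hbox{for all }k\hbox{ and }\omega.
\end{equation}
We shall deduce that $E=0$.

\medskip
\textbf{Step 3.} The two asymptotes coincide.

The leading term of (\ref{hexp}), together with (\ref{fail}), gives
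$$\lim_{R\to\infty}e^{iRv_+\cdot\omega/2}e^{-\kappa b_+\cdot\omega}
Y_0^+(\omega)=Y_0^-(\omega),\qquad\omega\in S^2.$$
By the choice of $m$, one of the polynomials $Y_0^\pm$ is nonzero. Taking
moduli, we see that both are nonzero on a dense open subset of $S^2$. On
that set $e^{iRv_+\cdot\omega/2}$ has a limit, so $v_+=0$. Thus
$Y_0^+=e^{\kappa b_+\cdot\omega}Y_0^-$. If $b_+\neq0$, we restrict this
to a great circle through $b_+/|b_+|$ on which $Y_0^-$ is not identically
zero. Then $e^{\kappa|b_+|\cos\varphi}$ is a rational function of
$e^{i\varphi}$, which is false. Hence
$$v_+=b_+=0,\qquad Y_0^+=Y_0^-=:Y_0\neq0.$$
In particular $c_\pm=a$, and $a$ is negligible in both directions. Let
$M_j$ be defined for all $t\in\R$ by (\ref{multi}) with $c=a$.

\medskip
\textbf{Step 4.} All multipole moments of the path vanish.

Since $\G_+$ is now the identity, (\ref{hexp}) and (\ref{fail}) give
\begin{equation}\label{match}
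Y_j^+(\cdot,0)=Y_j^-(\cdot,0)\qquad\hbox{for all }j.
\end{equation}
Let $d=\deg Y_0$. We claim that $\deg Y_j^\pm\leq d+j-1$ for $j\geq1$.
This is true for $j=1$. Let $j\geq2$ and assume it for smaller indices.
Then every term on the right of (\ref{rec}) has degree at most $d+j-2$,
except $2M_{j-1}Y_0$. The limit of $Y_j^\pm$ at $\pm\infty$ has degree at
most $d$. This proves the claim, and shows that
$$Y_j^\pm(\cdot,0)+2iY_0\int_{\pm\infty}^0M_{j-1}\,dt$$
has degree at most $d+j-2$. By (\ref{match}), so has
$Y_0\int_\R M_{j-1}\,dt$.

On the other hand, degrees of nonzero polynomials on $S^2$ add under
multiplication. Indeed, $x\cdot x$ is irreducible and divides no nonzero
harmonic polynomial, so it does not divide a product of two such
polynomials. As $\int_\R M_{j-1}\,dt$ is a spherical harmonic of degree
$j-1$, we conclude that
\begin{equation}\label{moments}
\int_\R M_j(\omega,t)\,dt=0\qquad\hbox{for all }j\geq1,\ \omega\in S^2.
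\end{equation}

\medskip
\textbf{Step 5.} The path is constant.

By scaling and rotation,
\begin{equation}\label{L2}
\big\|\,|x-b|^{-1}-|x|^{-1}\big\|=C|b|^{1/2},\qquad b\in\R^3.
\end{equation}
So the integral
$$W(x)=\int_\R\Big(\frac1{|x-a(t)|}-\frac1{|x|}\Big)dt$$
converges absolutely in $L^2(\R^3)$. It is harmonic outside the compact
set $\Gamma=a(\R)\cup\{0\}$, and by (\ref{multi}) and (\ref{moments}) it
vanishes for large $|x|$. Since $a$ is $C^1$, almost every vertical line
misses $\Gamma$. On such a line $W$ is real analytic, and hence zero.
Thus $W=0$ almost everywhere. Take $\eta\in C_0^\infty(\R^3)$ equal to
$|x|^2$ near $\Gamma$. Then
$$0=-\int_{\R^3}W\Delta\eta\,dx=4\pi\int_\R\big(\eta(a(t))-\eta(0)\big)dt
=4\pi\int_\R|a(t)|^2dt.$$
So $a=0$ and $E=\ddot a/2=0$, contrary to the hypothesis. \hfill$\Box$

\section{Proof of the Analytic Estimates}

\subsection{Proof of Proposition \ref{cont}}

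We use the classical eigenfunction expansion of $H_0$
\cite[\S36]{LL} in the following form. Let $P_{lj}$, $|j|\leq l$, be
homogeneous harmonic polynomials of degree $l$, orthonormal on $S^2$. Let
$f_l(r,\lambda)$ be the entire solution of
\begin{equation}\label{ode}
f''+\frac{2l+2}rf'+\Big(\frac2r+\lambda\Big)f=0,\qquad f(0)=1.
\end{equation}
Define the positive measures
$$d\sigma_0=\sum_{n\geq1}\frac4{n^3}\delta_{-1/n^2}
+\frac{2\cdot\mathbf{1}_{\lambda>0}}{1-e^{-2\pi/\sqrt\lambda}}\,d\lambda,
\qquad
d\sigma_l=\frac{4^l\prod_{s=1}^l(1+s^2\lambda)}{((2l+1)!)^2}\,d\sigma_0.$$
Then $(e^{-itH_0}\psi)(x)=\Psi(x,|x|,t)$, where
\begin{equation}\label{expan}
\Psi(x,r,t)=\sum_{l,j}P_{lj}(x)\int e^{-it\lambda}f_l(r,\lambda)
\psi_{lj}(\lambda)\,d\sigma_l(\lambda)
\end{equation}
and $\sum_{l,j}\int|\psi_{lj}|^2d\sigma_l=\|\psi\|^2$. For the repulsive
operator $-\Delta+2/|x|$ the same expansion holds with the functions
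$f_l(-r,\lambda)$ and the measures
$\mathbf{1}_{\lambda>0}\,e^{-2\pi/\sqrt\lambda}d\sigma_l$.

\medskip
\textbf{Step 1.} Convergence in the complex domain.

Suppose that all $\psi_{lj}$ are supported in $[-\alpha^2,\beta^2]$, with
$\alpha,\beta>0$, and let $\mu_1>\max(\alpha,\beta)$. We estimate the
three factors in (\ref{expan}).

Put $p_k=|\partial_r^kf_l(0,\lambda)|$, so that $p_0=1$, and let
$p_{-1}=0$. Comparing powers of $r$ in (\ref{ode}), we get
$$p_k\leq\frac2{k+1}\,p_{k-1}+|\lambda|\,p_{k-2}.$$
Hence $p_k\leq C\mu_1^k$ and $|f_l(r,\lambda)|\leq Ce^{\mu_1|r|}$,
uniformly in $l$ and $\lambda\in[-\alpha^2,\beta^2]$.

On the negative part of the support of $\sigma_l$ the product
$\prod(1+s^2\lambda)$ lies in $[0,1]$. For $0\leq\lambda\leq\beta^2$ it
is at most $C_\beta(2\beta)^{2l}(l!)^2$. Since $(2l+1)!\geq4^l(l!)^2$,
$$\int|\psi_{lj}|\,d\sigma_l\leq\|\psi\|\,\sigma_l([-1,\beta^2])^{1/2}
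\leq C\frac{\beta^l}{l!}.$$

We have $|P_{lj}|\leq\sqrt{2l+1}$ on $S^2$. For real $y,y'$, the number
$2^{-l}P_{lj}(y+iy')$ is a Fourier coefficient of
$\varphi\mapsto P_{lj}(y\cos\varphi+y'\sin\varphi)$. So for $x\in\C^3$,
$$\sum_j|P_{lj}(x)|\leq(2l+1)^{3/2}(2|x|)^l\leq C(3|x|)^l.$$

Thus (\ref{expan}) and its $t$-derivative converge locally uniformly, and
\begin{equation}\label{type}
|\Psi(x,r,t)|\leq Ce^{\mu_1|r|+3\beta|x|}.
\end{equation}
This proves (\ref{cont1}). The differential equation holds for each term
of (\ref{expan}), by (\ref{ode}).

\medskip
\textbf{Step 2.} The bound on the second sheet.

Under the orthogonality assumption we can take $\alpha=1/(m+1)$. Choose
$\beta<\alpha<\mu_1$ with $\mu_1+3\beta\leq\mu$, and split $\psi$ at the
energy $\beta^2$. The part with $\lambda\leq\beta^2$ satisfies
(\ref{cont2}) by (\ref{type}).

For the part with $\lambda>\beta^2$, the series for $\Psi(x,-|x|,t)$ is
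the eigenfunction expansion of the repulsive operator with coefficients
$e^{2\pi/\sqrt\lambda}e^{-it\lambda}\psi_{lj}$. Its $L^2$ norm is
therefore at most $e^{\pi/\beta}\|\psi\|$, and its spectrum with respect
to that operator lies in a fixed bounded interval. The repulsive operator
has domain $H^2(\R^3)\subset L^\infty$, so this part is bounded uniformly
in $x$ and $t$. \hfill$\Box$

\subsection{Proof of Proposition \ref{picard}}

By definition $\partial_tS_j=-iH(t)S_{j-1}$, and induction on $j$ gives
$\partial_sS_j=iS_{j-1}H(s)$. Summing over $j$ yields (\ref{Sid}).

For the estimates we conjugate by the weight:
$$e^{-w}H(t)e^w=-\Delta-2\nabla w\cdot\nabla-\nabla w\cdot\nabla w
-\Delta w-\frac2{r(x-a(t))}.$$
The last term has modulus at most $1$. Put
$A=24\theta^{-2}+4B\theta^{-1}+B^2+B+1$. By Cauchy's estimates, this
operator multiplies the supremum of a holomorphic function over a ball by
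at most $A$, provided the radius is decreased by $\theta/2$. Starting
from the radius $\theta R$, we can do this $N+1\leq2R$ times. Hence
$$|H(t_1)\cdots H(t_j)f|\leq A^j[f]\quad\hbox{in }\B(1/50),\qquad j\leq N+1.$$
Up to a factor of modulus one, $S_j(t,s)$ is the integral of such
products over a simplex of volume $|t-s|^j/j!$. Summing over $j$ gives
(\ref{S1}). Each term on the left of (\ref{S2}) is at most
$$A\frac{(AT)^N}{N!}[f]\leq A\Big(\frac{eA\eps R}N\Big)^N[f]
\leq A(3A\eps)^N[f],$$
because $eR\leq3N$ for $R\geq11$. \hfill$\Box$

\section{Appendix}

\emph{Asymptotic states.} By a theorem of Yajima \cite{Ya}, the
Schr\"odinger equation on $\R^3$ with a real potential in
$L^\infty_t(L^2_x+L^\infty_x)$ has a strongly continuous unitary
propagator $U(t,s)$ on $L^2$. This applies to (\ref{eqphi}). We prove the
following two statements.

\begin{itemize}
\item[$i)$] Let $f$ have bounded energy and fix a sign. There is exactly
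one solution of (\ref{eq}) with $\|u(t)-e^{-itH_0}f\|\to0$ as
$t\to\pm\infty$. For some constant $z$ with $|z|=1$, the norm
$\|\phi(t)-z\G_\pm(e^{-itH_0}f)\|$ is negligible on $\pm t\geq0$.
\item[$ii)$] For every solution $u$ of (\ref{eq}), $e^{itH_0}u(t)$
converges weakly as $t\to+\infty$.
\end{itemize}

\emph{Proof.} $i)$ Let $\phi_0=\G_\pm(e^{-itH_0}f)$ and $c=c_\pm$. Since
$f$ has bounded energy, $\phi_0(t)$ is bounded in $H^2\subset L^\infty$.
It solves (\ref{eqphi}) with $a_\pm$ in place of $a$. By (\ref{L2}), it
solves (\ref{eqphi}) itself up to an error of $L^2$ norm at most
$C|c(t)|^{1/2}$, which is negligible. By Duhamel's formula, as in Cook's
method, $U(0,t)\phi_0(t)$ converges with a negligible remainder. So there
is a solution $\phi$ of (\ref{eqphi}) with $\|\phi(t)-\phi_0(t)\|$
negligible.

The transformation (\ref{KH}) takes $\phi_0$ to
$$e^{i\delta(t)}e^{-i\dot c(t)\cdot x/2}(e^{-itH_0}f)(x+c(t)),
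\qquad\dot\delta=-|\dot c|^2/4,$$
and $\delta(t)$ has a finite limit. If $g\in H^1$ and $xg\in L^2$, then
$e^{-itH_0}g$ is bounded in $H^1$ and $\|xe^{-itH_0}g\|\leq C(1+|t|)$. As
$c$ and $\dot c$ are negligible,
$$\big\|e^{-i\dot c\cdot x/2}(e^{-itH_0}g)(\cdot+c)-e^{-itH_0}g\big\|\to0.$$
By density this holds for all $g\in L^2$, in particular for $f$.
Multiplying $\phi$ by $z=\lim e^{-i\delta(t)}$ gives the required
solution. It is unique because the propagator is unitary.

$ii)$ Let $f$ have bounded energy, and let $u^f$ be the solution given by
$i)$ at $+\infty$. Then $\langle e^{itH_0}u(t),f\rangle$ tends to the
constant $\langle u(t),u^f(t)\rangle$. Such $f$ are dense in $L^2$ and
$\|u(t)\|$ is constant, so the weak limit exists. \hfill$\Box$

\end{document}
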